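\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\OPT}{\textup{OPT}}
\newcommand{\act}{\mathbb{A}}
\newcommand{\level}{\textup{\textsc{Level}}}
\spnewtheorem{numberedClaim}{Claim}{\itshape}{\rmfamily}

\begin{document}

\title{A Short Combinatorial Proof for Graph Balancing with Light Hyper Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For makespan minimization in restricted assignment, the approximation ratio 2
of Lenstra, Shmoys, and Tardos has been improved in several special cases. One
is \emph{graph balancing with light hyper edges}: if $W$ is the largest weight,
every job heavier than $\beta W$ has at most two eligible machines. Huang and
Ott gave a combinatorial $(5/3+\beta/3)$-approximation for $4/7\le\beta<1$,
with a long analysis. Schwartz and Yeheskel later obtained this ratio by
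rounding a linear program.

We give a short, self-contained proof of the theorem of Huang and Ott, within
their running time and for all $1/2\le\beta<1$. The algorithm repeats two
operations: a machine takes a job, or it increments its label. Termination is
immediate, and correctness follows from one counting argument. No linear
programming, flow, matching, or rounding theorem is used.
\end{abstract}

\section{Introduction}

An instance of \textsc{restricted assignment} has $m$ machines and $n$ jobs.
Job $j$ comes with a weight $w_j>0$ and a nonempty set of \emph{eligible}
machines. We must place each job on an eligible machine so that the
\emph{makespan}, the largest total weight on a machine, is as small as
possible. We write $\OPT$ for the optimum and $W$ for the largest weight, and we
scale the weights to be integers. Jobs with a single eligible machine are
permitted; they make up the \emph{dedicated load} of that machine.

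Lenstra, Shmoys, and Tardos~\cite{LST} gave a 2-approximation and showed that a
ratio below $1.5$ is NP-hard to achieve. Ebenlendr, Kr\v{c}\'al, and
Sgall~\cite{EKS} obtained $1.75$ for \textsc{graph balancing}, in which no job
has more than two eligible machines. Huang and Ott~\cite{HO} imposed this
restriction only on the jobs heavier than $\beta W$. Their main theorem is a
purely combinatorial $(5/3+\beta/3)$-approximation for $\beta\in[4/7,1)$, with
running time $O(n^2m^3\log\sum_j w_j)$.

\subsubsection*{Our Result}

We give a simpler proof of this theorem. Our algorithm is also purely
combinatorial. It achieves the ratio $5/3+\beta/3$ for every $\beta\in[1/2,1)$
in time $O(nm^2(n+m)\log\sum_j w_j)$ (Theorem~\ref{thm:main}). The proof is
contained in Sections~\ref{sec:pre} and~\ref{sec:general} and relies on no
outside result. In the appendix we show that the same algorithm, with other
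parameters, yields the results of~\cite{HO} for two job weights.

\subsubsection*{Our Technique}

We keep the outline of~\cite{HO}, which builds on Gairing et al.~\cite{GLMM}.
Guess the makespan $t$, regard the heaviest jobs (\emph{rocks}) as the edges of
a graph, and move the other jobs (\emph{pebbles}) between machines. If this
fails, exhibit a set of machines that holds too many pebbles, none of which can
leave it. Most of the work in~\cite{HO} goes into two steps. The first shows
that the distance labels, recomputed after every move by means of forced and
fake orientations, never decrease. The second is a discharging argument over
conflict sets. Two changes remove these steps.

(1) \emph{The labels determine the orientation.} We store the labels and only
ever increment them. This is the push--relabel idea of Goldberg and
Tarjan~\cite{GT}, also used in~\cite{GLMM}, run from the receiving side. Each
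tree of rocks is oriented away from its lowest node, and each node reserves room
for the rock it would get if any lower node were the root. Incrementing one
label can only shrink the reserves of the other nodes, so an operation never
harms another machine.

(2) \emph{Fewer jobs are rocks.} Let $\varepsilon=(1-\beta)t/3$. In~\cite{HO}
the rocks are the jobs heavier than $\beta t=t-3\varepsilon$; we take only those
heavier than $t-2\varepsilon$. Their weights are then so close that the analysis
needs the exact weights of just two edges per tree. The price is that some
pebbles exceed $\beta t$, by at most $\varepsilon$. But such a pebble has only
two eligible machines, so it costs $\varepsilon$ only once in our count. An
optimal assignment has at most one of them per tree, and every tree has
$\varepsilon$ to spare.

\subsubsection*{Related Work}

The simplest earlier proof of the ratio $5/3+\beta/3$ that we know is due to
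Schwartz and Yeheskel~\cite{SY}. It extends the $11/6$-approximation of Wang and
Sitters~\cite{WS} for \textsc{graph balancing}, and it also handles costs and
machine-dependent light jobs. One solves a linear program from~\cite{EKS},
rounds some variables by a threshold, builds the slot graph of Shmoys and
Tardos~\cite{ST} for the rest, finds an integral matching in it, and sharpens
the analysis of the slots. That proof thus rests on polynomial-time linear
programming and on the integrality of bipartite matching, and it does not give
the combinatorial algorithm that is the point of~\cite{HO}. Ours needs none of
these ingredients. At $\beta=1/2$ it gives the ratio of~\cite{WS} without a
linear program.

We do not improve the best ratio: Huang and Ott report that the LP-based
algorithm of~\cite{EKS} extends to $3/2+\beta/2$. For \textsc{graph balancing}
with two weights, the ratio $1.5$ was also obtained by Page and
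Solis-Oba~\cite{PS} and by Chakrabarty and Shiragur~\cite{CS}, whose short flow
argument allows light hyper edges too.

\section{Preliminary}
\label{sec:pre}

Fix $\beta\in[1/2,1)$. For an integer guess $t\ge W$, put
\[
\varepsilon=(1-\beta)t/3,\qquad L=2t-\varepsilon=(5/3+\beta/3)t .
\]
Note that $\beta t=t-3\varepsilon\ge t/2>2\varepsilon$. The core algorithm
either returns an assignment of makespan at most $L$ or correctly reports that
$\OPT>t$. It must succeed for $t=\sum_j w_j$. Binary search therefore finds a
successful guess $t$ such that $t=W$ or the guess $t-1$ fails. In both cases
$t\le\OPT$, which gives the desired ratio.

A job is a \emph{rock} if it has exactly two eligible machines and its weight
exceeds $t-2\varepsilon$. All other jobs, including the dedicated ones, are
\emph{pebbles}. A pebble is \emph{large} if it has more than one eligible
machine and its weight exceeds $\beta t$. Since $\beta t\ge\beta W$, a large
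pebble has exactly two eligible machines. As it is not a rock, it weighs at most
$\beta t+\varepsilon$.

Let $G$ be the multigraph whose nodes are the machines and whose edges are the
rocks. Two rocks together weigh more than $t$, so if a component of $G$ has more
edges than nodes, we report $\OPT>t$. Otherwise each component is a \emph{tree}
(possibly a single node) or is \emph{unicyclic} (two parallel edges count as a
cycle). In a unicyclic component we assign the rocks once and for all, one to
each node, by orienting the cycle consistently and the other edges away from it.

We will need the following facts about an optimal assignment. Call a node
\emph{free} if that assignment gives it no rock.

\begin{proposition}\label{pro:opt}
Suppose that $\OPT\le t$. Fix an optimal assignment, and let $pl^*(v)$ be the
total weight of the pebbles it places on $v$.
\begin{enumerate}
\item Each tree has exactly one free node, and every other node of $G$ receives
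exactly one rock.
\item If $v$ receives the rock $e$, then $pl^*(v)\le t-w_e<2\varepsilon$. If $v$
is free, then $pl^*(v)\le t$.
\item The large pebbles lie on distinct free nodes.
\item If a path from $u$ to $y\ne u$ has first edge $e$ and last edge $f$
(possibly $e=f$), then $u$ receives $e$ or $y$ receives $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rocks and large pebbles weigh more than $t/2$, so no node receives two of these
jobs. This gives (3) and, by counting edges, (1). It also gives (4), because a
path has more edges than inner nodes. Item (2) is immediate.
\qed\end{proof}

\section{The General Case}
\label{sec:general}

To see why the thresholds fit together, scale to $t=1$ and take $\beta=0.7$.
Then $\varepsilon=0.1$, $L=1.9$, and rocks weigh more than $0.8$. Suppose that a
node keeps room for one rock and cannot accept a further pebble of weight at
most $0.7$. It then holds more than $0.2$ in pebbles. In an optimal assignment,
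a node with a rock holds less than $0.2$ in pebbles, whichever rock it has. This
comparison handles most nodes. What remains is to account for the one node
without a rock in each tree, and for the large pebbles.

\subsection{Formal description of the algorithm}

The algorithm maintains an assignment of the pebbles, initially arbitrary, and
an integer $\level(v)$ for each node $v$, initially $0$. Let $pl(v)$ be the
total weight of the pebbles on $v$. Order the nodes by level, breaking ties by a
fixed numbering; the words \emph{lower} and \emph{lowest} refer to this strict
order.

\begin{definition}
The \emph{reserve} $r(v)$ of a node $v$ is defined as follows.
\begin{itemize}
\item In a unicyclic component, $r(v)$ is the weight of the rock assigned to
$v$.
\item In a tree, $r(v)$ is the largest weight of an edge that begins a path from
$v$ to a lower node. For the lowest node of the tree, $r(v)=0$.
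\end{itemize}
The node $v$ is \emph{overloaded} if $pl(v)+r(v)>L$.
\end{definition}

A pebble is \emph{offered} to $v$ if $v$ is eligible for it and it currently
lies on a node $x$ with $\level(x)<\level(v)$.

\begin{definition}
There are two operations at a node $v$ with $\level(v)<m$.
\begin{itemize}
\item \textsc{Pull}: move to $v$ a pebble that is offered to $v$.
\item \textsc{Raise}: if no pebble is offered to $v$, increase $\level(v)$ by
one.
\end{itemize}
An operation at $v$ is \emph{allowed} if $v$ is not overloaded after it.
\end{definition}

\begin{quote}
\textbf{Algorithm 1}: Perform allowed operations, in any order, until there are
none. If some node is then overloaded, report $\OPT>t$. Otherwise orient every
tree away from its lowest node, give each of its rocks to the node it points to,
and return the assignment.
\end{quote}

In a returned assignment, the lowest node of a tree gets no rock. Every other
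node $v$ of the tree gets the first edge of its path to the lowest node, which
weighs at most $r(v)$. A node of a unicyclic component gets a rock of weight
exactly $r(v)$. So the makespan is at most $L$.

\begin{lemma}\label{lem:invariants}
Algorithm 1 performs at most $m(n+m)$ operations, and the following hold
throughout.
\begin{enumerate}
\item If a pebble lies on $x$ and $v$ is eligible for it, then
$\level(v)\le\level(x)+1$.
\item Every overloaded node has level $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each node is raised at most $m$ times. The level at which a given pebble lies
never decreases, and it increases whenever the pebble is pulled. So each pebble
is pulled at most $m$ times. For the same reason, (1) could be broken only by
raising $v$. But $v$ is raised only when the pebble is not offered to it, that
is, when $\level(v)\le\level(x)$.

An operation at $v$ leaves $v$ not overloaded. For $x\ne v$ it increases neither
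$pl(x)$ nor $r(x)$, since the set of nodes lower than $x$ can only shrink. Hence
a node that has been raised is never overloaded afterwards, which proves (2).
\qed\end{proof}

\begin{lemma}\label{lem:contradiction}
If Algorithm 1 stops with an overloaded node, then $\OPT>t$.
\end{lemma}

We prove Lemma~\ref{lem:contradiction} in Section~\ref{sec:proof}. As for the
running time, one traversal of a tree, which has at most $n$ edges, gives the
reserve of a node both before and after a \textsc{Raise}. Doing this for all
nodes and inspecting all pebble--node pairs, we find an allowed operation, if
there is one, in time $O(nm)$. With the binary search of Section~\ref{sec:pre},
we obtain our result.

\begin{theorem}\label{thm:main}
Let $1/2\le\beta<1$, and suppose that every job heavier than $\beta W$ has at
most two eligible machines. The other jobs and the dedicated loads are
unrestricted. Then binary search with Algorithm 1 finds an assignment of
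makespan at most $(5/3+\beta/3)\,\OPT$ in time $O(nm^2(n+m)\log\sum_j w_j)$.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:contradiction}}
\label{sec:proof}

Suppose that an overloaded node remains although $\OPT\le t$, and let $pl^*$ be
as in Proposition~\ref{pro:opt}. For a function $g$ on the nodes, write
$g(S)=\sum_{v\in S}g(v)$.

The overloaded node has level $0$ and there are only $m-1$ other nodes. So some
$k\in\{1,\dots,m\}$ is not the level of any node. The set
$\act=\{v:\level(v)<k\}$ is nonempty, its nodes have level less than $m$, and
\begin{equation}\label{eq:closed}
v\in\act\ \text{ and }\ \level(x)\le\level(v)+1
\quad\Longrightarrow\quad x\in\act .
\end{equation}
By Lemma~\ref{lem:invariants}(1), a pebble lying in $\act$ has all its eligible
machines in $\act$. Therefore
\begin{equation}\label{eq:trapped}
pl(\act)\le pl^*(\act).
\end{equation}

We first pay for the large pebbles. For $v\in\act$, let
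$q(v)=pl(v)+\varepsilon$ if a large pebble is offered to $v$, and $q(v)=pl(v)$
otherwise. A large pebble lies on one of its two machines, so it is offered to
at most one node. If that node is in $\act$, then so are both machines, and the
optimal assignment puts the pebble on a free node of $\act$. By
Proposition~\ref{pro:opt}(1) and (3), there are at most $\tau$ such pebbles,
where $\tau$ is the number of trees that meet $\act$. Hence
\begin{equation}\label{eq:upper}
q(\act)\le pl^*(\act)+\tau\varepsilon .
\end{equation}

We now bound $q$ from below. Call $v\in\act$ \emph{full} if
\[
q(v)+r(v)>L-\beta t=t+2\varepsilon .
\]
Since $r(v)\le t$, a full node has $q(v)>2\varepsilon$.

\begin{numberedClaim}\label{cla:full}
If $v\in\act$ is not full, then $v$ is the lowest node of a tree, and
$pl(v)+w_e>L$ for an edge $e$ that begins a path from $v$ to another node of
$\act$.
\end{numberedClaim}

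\begin{proof}
No operation at $v$ is allowed. If a pebble $j$ were offered to $v$, we would
have $L<pl(v)+w_j+r(v)\le q(v)+\beta t+r(v)$, and $v$ would be full. So no
pebble is offered, and $pl(v)+r'>L$, where $r'$ is the reserve that $v$ would
have after a \textsc{Raise}. As $v$ is not full, $r'-r(v)>\beta t>2\varepsilon$.
All reserves lie in $\{0\}\cup(t-2\varepsilon,t]$, so $r(v)=0<r'$. Thus $v$ is
the lowest node of a tree, and $r'=w_e$ for an edge $e$ that begins a path from
$v$ to another node of level at most $\level(v)+1$. That node is in $\act$
by~\eqref{eq:closed}.
\qed\end{proof}

\begin{numberedClaim}\label{cla:component}
Let $K$ be a component of $G$ with $S=K\cap\act\ne\emptyset$. Then
$q(S)>pl^*(S)$ if $K$ is unicyclic, and $q(S)>pl^*(S)+\varepsilon$ if $K$ is a
tree.
\end{numberedClaim}

\begin{proof}
If $K$ is unicyclic, every $v\in S$ is full and not free, so
$q(v)>2\varepsilon>pl^*(v)$.

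Let $K$ be a tree and $u$ its lowest node. Then $u\in S$, and all other nodes of
$S$ are full. As $K$ has only one free node,
\begin{equation}\label{eq:capacity}
pl^*(X)\le t+2\varepsilon(|X|-1)
\qquad\text{for every nonempty } X\subseteq K .
\end{equation}

\noindent\textbf{Case 1: $u$ is full.} Since $r(u)=0$, we have
$q(u)>t+2\varepsilon$. So $q(S)>t+2\varepsilon|S|\ge pl^*(S)+2\varepsilon$.

\smallskip
\noindent\textbf{Case 2: $u$ is not full.} Let $e$ be the edge at $u$ given by
Claim~\ref{cla:full}, and let $K'$ be the component of $K-e$ that does not
contain $u$. Then $K'$ meets $\act$, so the lowest node $y$ of $K'$ is in $S$.
Let $f$ be the last edge of the path from $u$ to $y$. The nodes of $K$ lower
than $y$ include $u$, and they all lie outside $K'$. The path from $y$ to any of
them passes through $u$ and so begins with $f$. Hence $r(y)=w_f$. Adding the
bounds for $u$, for the full node $y$, and for the remaining nodes gives
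\begin{align*}
q(S)&>(2t-\varepsilon-w_e)+(t+2\varepsilon-w_f)+2\varepsilon(|S|-2)\\
    &=(t-w_e)+(t-w_f)+t+2\varepsilon(|S|-2)+\varepsilon .
\end{align*}
On the other hand, Proposition~\ref{pro:opt}(4) gives $pl^*(u)\le t-w_e$ or
$pl^*(y)\le t-w_f$, and both right-hand sides are nonnegative.
Applying~\eqref{eq:capacity} to the other $|S|-1$ nodes of $S$, we get
\[
pl^*(S)\le(t-w_e)+(t-w_f)+t+2\varepsilon(|S|-2).
\]
Thus $q(S)>pl^*(S)+\varepsilon$.
\qed\end{proof}

Summing Claim~\ref{cla:component} over the components that meet $\act$ gives
$q(\act)>pl^*(\act)+\tau\varepsilon$, which contradicts~\eqref{eq:upper}. This
proves Lemma~\ref{lem:contradiction}, and with it Theorem~\ref{thm:main}.
\qed

\appendix

\section{The 2-Valued Case}

This appendix is not needed for Theorem~\ref{thm:main}. Suppose that the jobs
with more than one eligible machine have the two weights $w<W$, and that those
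of weight $W$ have exactly two eligible machines. Dedicated loads are arbitrary.
Let $t\ge W$ be the guess. If $t<2w$, no machine has room for two non-dedicated
jobs, and a bipartite matching gives an assignment of makespan at most $t$ if
there is one. Otherwise we run the core algorithm with the following parameters.

\begin{itemize}
\item If $t\ge 2W$, there are no rocks and $L=t+W-1$, as in~\cite{GLMM}.
\item If $t<2W$, the rocks are the non-dedicated jobs of weight $W$, and
$L=t+s$ with $s=\max\{w,\lfloor W/2\rfloor\}$.
\end{itemize}

Rocks still weigh more than $t/2$, so the structure of $G$ and
Proposition~\ref{pro:opt}(1) are unchanged. Lemma~\ref{lem:invariants},
\eqref{eq:closed}, and~\eqref{eq:trapped} do not depend on the parameters.
Suppose that an overloaded node $z$ remains although $\OPT\le t$. We show that
$pl(\act)>pl^*(\act)$, contradicting~\eqref{eq:trapped}.

If $t\ge 2W$, no operation being allowed means that $pl(v)+W>L$, that is,
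$pl(v)\ge t$, for all $v\in\act$. As $z\in\act$ and $pl(z)>t$, we are done.

Let $t<2W$. Every reserve is $0$ or $W$. Since no operation is allowed, each
$v\in\act$ satisfies one of the following:
\begin{itemize}
\item[(a)] $pl(v)+r(v)+w>L$, and hence $pl(v)>t-r(v)$;
\item[(b)] $v$ is the lowest node of a tree that contains another node of
$\act$, and $pl(v)+W>L$.
\end{itemize}
Let $S\neq\emptyset$ be the part of $\act$ in one component. If all nodes of $S$
satisfy (a), then $pl(S)>|S|t-r(S)\ge pl^*(S)$ by
Proposition~\ref{pro:opt}(1). Otherwise the component is a tree, only its lowest
node $u$ fails (a), and $u\ne z$. Pick $y\in S\setminus\{u\}$, taking $y=z$ if
$z\in S$. By integrality and $2s+2>W$,
\[
pl(u)+pl(y)\ge(L-W+1)+(L-W-w+1)>2t-W-w ,
\]
and the term $-w$ can be dropped if $y=z$. Every other $v\in S$ has
$pl(v)>t-W$, while $pl^*(S)\le t+(|S|-1)(t-W)$. So $pl(S)>pl^*(S)-w$, and
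$pl(S)>pl^*(S)$ if $z\in S$. All non-dedicated pebbles weigh $w$, so
$pl(S)-pl^*(S)$ is a multiple of $w$. It is therefore nonnegative for every
component and positive for that of $z$, as required.

In both cases $L\le 1.5t$. If $W\ge 2w$, then $s=\lfloor W/2\rfloor$, and in
both cases $L\le(1+\lfloor W/2\rfloor/W)t$. Binary search now gives the
remaining two theorems of~\cite{HO}.

\begin{theorem}
In the 2-valued case, a $1.5$-approximate assignment can be found in polynomial
time. If $W\ge 2w$, the ratio is at most $1+\lfloor W/2\rfloor/W$.
\end{theorem}

\end{document}
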